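\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem*{ML}{Main Lemma}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\into}{\hookrightarrow}

\title{Symplectic embeddings of polydisks from a spiral ramp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth proved that, up to a dimensional constant, volume and
non-squeezing decide whether one polydisk symplectically embeds in
another.  We give a short, self-contained proof with explicit maps.
The key embedding comes from winding a rectangle into a spiral ramp,
taking the cotangent lift, and reducing the momenta modulo the integers.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of Guth's embedding
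theorem for polydisks \cite{G}.

Give $\R^{2n}$ the symplectic form $\sum dx_i \wedge dy_i$.  Let $P$ be
a product of open disks with radii $R_1 \le \dots \le R_n$, and let $P'$
be one with radii $R_1' \le \dots \le R_n'$.  A symplectic embedding of
$P$ in $P'$ forces $R_1 \le R_1'$, by Gromov's theorem \cite{Gr}, and
$R_1 \cdots R_n \le R_1' \cdots R_n'$, by comparing volumes.  Guth found
the following converse.

\begin{introtheorem}
For each $n$ there is a constant $C(n)$ such that $P$ symplectically
embeds in $P'$ whenever
\[
C(n) R_1 \le R_1' \qquad \text{and} \qquad
C(n) R_1 \cdots R_n \le R_1' \cdots R_n' .
\]
\end{introtheorem}

Our proof gives $C(n) = 3^{n^2}$.  It uses only calculus, and it does
not rely on any earlier embedding result.

It is convenient to label disks by their areas.  We write $D(a)$ for the
open disk of area $a$, and $P(a_1, \dots, a_n)$ for
$D(a_1) \times \dots \times D(a_n)$, with the $a_i$ in any order.  The
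notation $U \into V$ means that $U$ symplectically embeds in $V$.

\vskip5pt

{\bf Earlier constructions}

\vskip5pt

The case $n=2$ goes back to Traynor \cite{T}.  The hard step in higher
dimensions is Guth's \emph{catalyst map}, which embeds $P(1,S,T)$ in
$P(C,C,CST)$ for a constant $C$ independent of $S,T \ge 1$.  Guth starts
from a linear embedding, due to Polterovich, of a large ball in
$T^2 \times \R^2$.  He deforms it to miss a point of the torus,
identifies the punctured torus with an immersed surface in the plane by
Moser's theorem, and removes the double points by a Hamiltonian flow.
Hind and Kerman \cite{HK} and Pelayo and V\~u Ng\d{o}c \cite{PV}
sharpened this construction.  Hind \cite{H} found another one by
multiple folding, in which a sequence of cut-off Hamiltonians displaces
the fibers over a strip and the strip is then folded up.  See
\cite[Section 10]{S2} for a survey.

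Here the catalyst map is given by a formula.  There is no punctured
torus, Moser argument, cut-off function or Hamiltonian flow.

\vskip5pt

{\bf Expanding the integer covectors}

\vskip5pt

Let $f$ be a smooth embedding of one $n$-dimensional rectangle in
another.  It is called expanding if
$|\nabla (\mu \cdot f)| \ge |\mu|$ for all $\mu \in \R^n$.  In that case
its cotangent lift keeps momenta bounded, and one obtains an embedding
of polydisks.  Guth uses this in the appendix of \cite{G} to recover
Traynor's embeddings.  He also points out that expanding embeddings obey
extra inequalities when $n \ge 3$, so that this method cannot give the
catalyst map.

However, a polydisk contains the product of a rectangle with a torus.
So we can let the momenta become large and then reduce them modulo
$\Z^n$.  To keep the map injective, we only need a lower bound for
$|\nabla (m \cdot f)|$ when $m$ is a non-zero \emph{integer} vector.
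This weaker condition is met by the map that winds a long rectangle into
a spiral ramp, as in a parking garage.  The side of length $1$ is the
width of the ramp, the side of length $S$ makes $S$ turns, and the side
of length $T$ is the vertical thickness.

Reducing modulo a lattice is an old idea.  It underlies Traynor's
wrapping construction (\cite{T}, see also \cite{S1}) and Polterovich's
embedding.  Separating overlapping sheets in the third plane is also a
feature of the constructions of Guth and Hind.  What appears to be new
is the ramp, and the observation that wrapping its cotangent lift
already produces the catalyst map.

\vskip5pt

{\bf Outline}

\vskip5pt

In Section 2, we make the condition on integer covectors precise and
check it for the ramp.  The result is the following.

\begin{ML}
For all $S,T > 0$, we have $P(1,S,T) \into P(4,4,(S+1)T)$.
\end{ML}

In Section 3, we check the same condition for a linear map of the plane
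and deduce Theorem 1.  The ramp gathers all the volume of $P$ into one
factor, and the linear map distributes it among the factors of $P'$.  We
finish by applying the ramp to an unbounded domain.

\begin{cor}
For every $c > 2$, we have
$D(1) \times \R^4 \into D(c) \times D(c) \times \R^2$.
\end{cor}

This statement is due to Pelayo and V\~u Ng\d{o}c \cite{PV}, who also
reach $c=2$ and use it to rule out Hofer's intermediate capacities.
Their proof passes to a limit in a family of Guth's embeddings, while
ours is direct.  The statement is false for $c<2$ by
\cite[Theorem 1.5]{HK}, so the ramp comes arbitrarily close to the best
constant.

\section{The main lemma}

Let $f$ be a smooth embedding of an open set $X \subset \R^n$ in $\R^n$.
We say that $f$ is \emph{integrally expanding} if
\[
\max_{1 \le j \le n} |\partial_j (m \cdot f)(x)| \ge 1
\qquad \text{for all } x \in X \text{ and all non-zero } m \in \Z^n .
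\]
By a rectangle we mean a product of open intervals.

\begin{lemma} \label{wrap}
Let $X$ be the rectangle $(0,a_1) \times \dots \times (0,a_n)$, and let
$X'$ be a rectangle with side lengths $b_1, \dots, b_n$.  If there is an
integrally expanding embedding $f : X \to X'$, then
$P(a_1, \dots, a_n) \into P(b_1, \dots, b_n)$.
\end{lemma}

\begin{proof}
We first recall two standard maps in the plane, both with Jacobian $1$.
Let $R$ be the radius of $D(a)$, and let $h(u) = 2 \sqrt{R^2 - u^2}$ be
the length of its vertical chord over $u$.  Then
\begin{equation} \label{disk}
(u,v) \mapsto \Big( \int_{-R}^u h, \ \frac12 + \frac{v}{h(u)} \Big)
\end{equation}
is a symplectomorphism from $D(a)$ onto $(0,a) \times (0,1)$.  Also,
\begin{equation} \label{annulus}
(u,v) \mapsto \sqrt{u/\pi} \, (\cos 2\pi v, \sin 2\pi v)
\end{equation}
is a symplectic embedding of $(0,b) \times \R/\Z$ in $D(b)$.  Applying
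these maps in each factor, after translating $X'$, we see that it
suffices to prove
\[
X \times (0,1)^n \into X' \times \R^n/\Z^n .
\]

The cotangent lift of $f$ is the map $(x,y) \mapsto (f(x), \eta)$, where
$\eta$ solves $df(x)^t \eta = y$.  It is symplectic because
$\eta \cdot df = y \cdot dx$.  Therefore
\[
F(x,y) = (f(x), \ \eta \bmod \Z^n)
\]
is a symplectic local diffeomorphism from $X \times (0,1)^n$ to
$X' \times \R^n/\Z^n$.

It remains to see that $F$ is injective.  Suppose that
$F(x,y) = F(\tilde x, \tilde y)$.  Then $x = \tilde x$, since $f$ is
injective, and $m = \eta - \tilde\eta$ is an integer vector.  Hence
\begin{equation} \label{collision}
y - \tilde y = df(x)^t m = \nabla (m \cdot f)(x).
\end{equation}
Each coordinate of $y - \tilde y$ has absolute value less than $1$.
Since $f$ is integrally expanding, $m = 0$, and so $y = \tilde y$.
\end{proof}

\begin{proof}[Proof of the main lemma]
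On $X = (0,1) \times (0,S) \times (0,T)$, define the ramp
\[
f(x) = (r \cos\theta, \ r \sin\theta, \ x_3 + T x_2),
\qquad r = \frac{1 + 3x_1}{2}, \quad \theta = 2\pi x_2 .
\]
Since $1/2 < r < 2$, the image lies in
$(-2,2) \times (-2,2) \times (0,(S+1)T)$.

The Jacobian of $f$ is $3\pi r > 0$.  If $f(x) = f(\tilde x)$, the first
two coordinates show that $x_1 = \tilde x_1$ and that $x_2 - \tilde x_2$
is an integer.  The third coordinate gives
$T |x_2 - \tilde x_2| = |x_3 - \tilde x_3| < T$, so this integer is zero
and $x = \tilde x$.  Thus $f$ is an embedding.

For $m \in \Z^3$, we have
\begin{align*}
\partial_1 (m \cdot f) &= \tfrac32 \, (m_1 \cos\theta + m_2 \sin\theta), \\
\partial_2 (m \cdot f) &= 2\pi r \, (m_2 \cos\theta - m_1 \sin\theta) + T m_3, \\
\partial_3 (m \cdot f) &= m_3 .
\end{align*}
Suppose that at some point all three have absolute value less than $1$.
The last line gives $m_3 = 0$.  Then the first two lines give
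\[
m_1^2 + m_2^2
= (m_1 \cos\theta + m_2 \sin\theta)^2 + (m_2 \cos\theta - m_1 \sin\theta)^2
< \frac49 + \frac{1}{\pi^2} < 1 .
\]
So $m = 0$.  Hence $f$ is integrally expanding, and Lemma \ref{wrap}
applies.
\end{proof}

Notice where integrality entered.  For a real covector with $m_3 = 1/T$,
the two terms in $\partial_2 (m \cdot f)$ can cancel, and indeed the
ramp is far from expanding when $T$ is large.  An integer $m_3$ is
either zero or large enough to be detected by $\partial_3$.

\section{Consequences of the main lemma}

For Theorem 1 we also need to split one large factor into two.  The next
lemma is a version of Traynor's wrapping construction.

\begin{lemma} \label{split}
For all $S,T > 0$, we have $P(1,ST) \into P(S+1,T+1)$.
\end{lemma}

\begin{proof}
The invertible linear map $f(x) = (x_1 + x_2/T, \ (T+1) x_1)$ takes
$(0,1) \times (0,ST)$ into $(0,S+1) \times (0,T+1)$.  For $m \in \Z^2$,
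\[
\nabla (m \cdot f) = (m_1 + (T+1) m_2, \ m_1/T).
\]
Suppose that both entries have absolute value less than $1$.  Then
$|m_1| < T$, and so $(T+1)|m_2| < 1 + |m_1| < T+1$.  Hence $m_2 = 0$,
and the first entry now gives $m_1 = 0$.  So Lemma \ref{wrap} applies.
\end{proof}

\begin{proof}[Proof of Theorem 1]
For $c \ge 1$, write $P(a_1, \dots, a_n) \preceq_c P(b_1, \dots, b_n)$
if $P(a_1, \dots, a_n) \into P(cb_1, \dots, cb_n)$.  This relation is
preserved if we permute the factors, or add the same factor to both
sides.  By scaling, the constants multiply when we compose two such
relations.  For $S,T \ge 1$, the main lemma and Lemma \ref{split} give
\begin{align}
P(1,S,T) &\preceq_4 P(1,1,ST), \label{A} \\
P(1,ST) &\preceq_2 P(S,T). \label{B}
\end{align}

The case $n=1$ is trivial, so let $n \ge 2$.  Suppose first that
$R_1 \le R_1'$ and $R_1 \cdots R_n \le R_1' \cdots R_n'$.  Put
$a_i = \pi R_i^2$ and $b_i = \pi (R_i')^2$, and scale so that $a_1 = 1$.
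Then all the $a_i$ and $b_i$ are at least $1$.  Using \eqref{A} a total
of $n-2$ times, we merge $a_2, \dots, a_n$ into a single factor:
\[
P \ \preceq_{4^{n-2}} \ P(1, \dots, 1, a_2 \cdots a_n)
\ \subset \ P(1, \dots, 1, b_1 \cdots b_n).
\]
Next, for $k = 1, \dots, n-1$, we apply \eqref{B} to the $k$-th factor
and the last factor, with $S = b_k$ and $T = b_{k+1} \cdots b_n$.  This
gives
\[
P(1, \dots, 1, b_1 \cdots b_n) \ \preceq_{2^{n-1}} \
P(b_1, \dots, b_n) = P'.
\]
Since $4^{n-2} \, 2^{n-1} \le 9^n$, we conclude that $P$ embeds in the
polydisk with radii $3^n R_i'$.

Finally, suppose that $P$ and $P'$ obey the hypotheses of the theorem
with $C(n) = 3^{n^2}$.  Then the argument above applies with the radii
$3^{-n} R_i'$ in place of $R_i'$, and it gives $P \into P'$.
\end{proof}

The corollary comes from an infinite ramp that turns quickly and has a
small central hole.

\begin{proof}[Proof of the corollary]
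Write $c/2 = \lambda + \epsilon$ with $\lambda > 1$ and $\epsilon > 0$,
and choose $N > 0$ so large that
$\lambda^{-2} + (2\pi N \epsilon)^{-2} < 1$.  Let
\[
X = (0,1) \times \R \times (0,1), \qquad
Y = (0,1) \times (0,1) \times \R .
\]
The strip $(0,1) \times \R$ is symplectomorphic to $\R^2$, by the
cotangent lift of any diffeomorphism $(0,1) \to \R$.  So is the rotated
strip $\R \times (0,1)$.  Together with \eqref{disk}, this identifies
$D(1) \times \R^4$ with the set of $(x,y) \in X \times Y$.  Define
\[
f(x) = (r \cos\theta, \ r \sin\theta, \ x_3 + N x_2),
\qquad r = \epsilon + \lambda x_1, \quad \theta = 2\pi N x_2 .
\]
As in the main lemma, $f$ embeds $X$ in $(-c/2,c/2)^2 \times \R$.

Take the cotangent lift of $f$ on $X \times Y$, and reduce only $\eta_1$
and $\eta_2$ modulo $\Z$.  If two points have the same image, then
$x = \tilde x$ and \eqref{collision} holds with $m = (m_1,m_2,0)$.  The
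first two coordinates of $y - \tilde y$ have absolute value less than
$1$, so the computation in the main lemma gives
\[
m_1^2 + m_2^2 < \lambda^{-2} + (2\pi N \epsilon)^{-2} < 1 .
\]
Hence $m = 0$ and the two points coincide.  We have embedded
$D(1) \times \R^4$ in the product of $\R^2$ with two copies of
$(-c/2,c/2) \times \R/\Z$.  Each copy embeds in $D(c)$ by
\eqref{annulus}.
\end{proof}

\end{document}
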